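\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}

\newcounter{claimcounter}
\newenvironment{claim}{\par\smallskip\noindent\refstepcounter{claimcounter}\underline{Claim \theclaimcounter:}}{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\emph{Proof of Claim \theclaimcounter.}}{\par\smallskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{$\Z$ has one generator and one relation}
\author{Claude}
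\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jiang-Su algebra $\Z$ is the universal $\cs$-algebra on one generator and one $^*$-polynomial relation with Gaussian integer coefficients. More generally, a single $^*$-polynomial with one real parameter presents every separable $\Z$-stable $\cs$-algebra, unital or not. The parameter can be taken rational precisely when the algebra has a computably enumerable presentation. No norm or order relations are needed.
\end{abstract}
\maketitle

\section{Introduction}

The Cuntz algebra $\mathcal{O}_2$ is defined by two generators and three equations. The Jiang-Su algebra $\Z$, whose tensorial absorption is the basic regularity hypothesis in the classification of nuclear $\cs$-algebras, was instead constructed as an inductive limit (see \cite{JS} and \cite{RW}). Jacelon and Winter showed in \cite{JW} that $\Z$, and also the stably projectionless algebra $\mathcal{W}$, is universal for an explicit countable family of generators and of $^*$-polynomial and order relations. Obermeyer and Winter have recently given another construction by generators and relations in \cite{OW}, and Goldbring has shown in \cite{Gol} that $\Z$ has a computable presentation. These descriptions are all infinite, and we know of no earlier finite presentation of $\Z$ or $\mathcal{W}$.

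In this article we prove that one generator and one equation suffice, and that this holds for all separable $\Z$-stable algebras. Theorem~\ref{main} provides a $^*$-polynomial $P_\theta$, with coefficients in $\mathbb{Z}[i][\theta]$, such that every separable $\Z$-stable $\cs$-algebra is of the form
\[
\cs(x \mid P_\theta(x,x^*)=0)
\]
for some $\theta\in[0,1]$. The norm of $x$ is not prescribed: for these values of $\theta$, the equation itself bounds it. One can take $\theta$ rational if and only if the algebra has a computably enumerable presentation in the sense of Fox \cite{Fox}. By \cite{JW}, this is the case for $\Z$ and for $\mathcal{W}$. Unlike the relations of \cite{JW}, the polynomial $P_\theta$ is too large to display, since it incorporates a universal Diophantine equation.

The theorem also strengthens the result of Thiel and Winter \cite[Theorem 3.8]{TW} that unital separable $\Z$-stable algebras are singly generated. It supplies a defining relation, and it removes the unit. (For earlier nonunital cases, see \cite{Thi}.) We borrow two ideas from work on the generator problem \cite{OZ,TW}: a sequence can be stored in one element along orthogonal full elements of another tensor factor, and tensor factors can perform this service for each other. The statement about rational parameters is an analogue of Higman's embedding theorem for groups \cite{Hig}, and we use Matiyasevich's theorem much as Valiev did in his proof of that theorem (see \cite[Chapter IV]{LS}).

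Section~\ref{prelim} fixes our conventions on presentations and computability. In Section~\ref{finite} we present $\Z$ by finitely many polynomial equations (Theorem~\ref{Zfinite}). In Section~\ref{one} we pass to arbitrary $\Z$-stable algebras and to a single generator. Section~\ref{outlook} discusses the limits of the result.

\section{Preliminaries} \label{prelim}

We write $\N=\{0,1,2,\dots\}$, $e_{ij}$ for matrix units, and $\tilde C$ for $C$ with a unit adjoined. We often suppress tensor factors equal to $1$. A c.p.c.\ order zero map $\varphi$ on $M_n$ has the form $\varphi(1)\pi_\varphi(\cdot)$, where $\pi_\varphi$ is a $^*$-homomorphism into the bidual whose image commutes with $\varphi(1)$. For a positive contraction $f\in C_0(0,1]$, the map $f(\varphi)=f(\varphi(1))\pi_\varphi(\cdot)$ is again c.p.c.\ order zero (see \cite{WZ}). The algebra $\Z$ is unital, simple and nuclear, and $\Z\cong\Z\otimes\Z\cong\Z^{\otimes\infty}$ (see \cite{JS}).

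An \emph{identity} is an equation between noncommutative $^*$-polynomials with coefficients in $\Q(i)[\theta]$, where the parameter $\theta$ will be given a value in $[0,1]$. A \emph{solution} of a set $\mathcal{R}$ of identities is a tuple of bounded operators on a Hilbert space $H$ satisfying them. We mark solutions, and expressions computed from them, with a prime. A tuple $x$ \emph{presents} $A$ by $\mathcal{R}$, written $A\cong\cs(x\mid\mathcal{R})$, if $x$ generates $A$ and satisfies $\mathcal{R}$, and every solution equals $\pi(x)$ for some $^*$-homomorphism $\pi:A\to\mathfrak{B}(H)$. In Section~\ref{finite}, constant terms are allowed and $\pi$ is unital. The presentations constructed in Section~\ref{one} have no constant terms, and there $\pi$ may be degenerate. A finite presentation remains one if we rescale generators by nonzero rationals, or adjoin a polynomial in the generators together with its defining identity. We call an object \emph{fixed} if it does not depend on the algebra or the elements being presented.

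A generating sequence $(a_n)$ of $A$ is a \emph{c.e.\ presentation} if it exhibits $A$ as the universal $\cs$-algebra for a computably enumerable (c.e.)\ set of relations $\|p\|\le q$, including a bound on each generator. Here $p$ is a $^*$-polynomial over $\Q(i)$ and $q$ is a positive dyadic rational. By \cite[Theorem 3.3]{Fox}, this holds if and only if the set of pairs $(p,q)$ with $\|p(a)\|<q$ is c.e. An element is \emph{computable} if an algorithm approximates it, to any requested accuracy, by such polynomials in the $a_n$. We use the following immediate consequences.
\begin{enumerate}[(i)]
\item Computability is preserved, uniformly, by algebraic operations, by functional calculus with computable functions, and by effectively convergent sums.
\item For a uniformly computable sequence $(b_n)$, the set $\{(n,q):\|b_n\|<q\}$ is c.e. In particular, $(b_n)$ is a c.e.\ presentation of the subalgebra it generates.
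\item Unitizations, finite maximal tensor products and infinite maximal tensor powers of unital algebras inherit c.e.\ presentations.
\end{enumerate}

Each relation in \cite[Theorems 3.1 and 4.3]{JW} is a norm bound or asserts the vanishing of an expression built from polynomials, square roots and explicit piecewise linear functions. Replacing these by polynomial approximations gives c.e.\ presentations of $\Z$ and $\mathcal{W}$. The generators for $\Z$ provide, for arbitrarily large $n$, a computable c.p.c.\ order zero map $\varphi:M_n\to\Z$ and a computable $v\in\Z$ satisfying the relations of \cite[Proposition 5.1]{RW}:
\begin{equation} \label{drop}
vv^*=1-\varphi(1),\qquad v\varphi(e_{nn})=v.
\end{equation}
(We have reversed the order of the basis.) These force $\|\varphi\|=1$. We give $\Z\cong\Z^{\otimes\infty}$ the infinite tensor power of this presentation. Relabelling tensor factors then identifies $\Z$ computably with all of its tensor powers.

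The parameter $\theta$ enters only through the next lemma.

\begin{lemma} \label{dioph}
There is a polynomial $Q_\theta(n,\bm)$ over $\mathbb{Z}[\theta]$, in commuting variables $n$ and $\bm=(m_1,\dots,m_l)$, which is a sum of two squares and has the following property. For every $S\subset\N\setminus\{0\}$ there is $\theta\in[0,1]$ such that, for all $n\ge1$:
\begin{enumerate}[(i)]
\item if $n\in S$, then $n^2Q_\theta(n,\bm)\le1$ for some $\bm\in\N^l$;
\item if $n\notin S$, then $Q_\theta(n,\bm)\ge1$ for all $\bm\in\N^l$.
\end{enumerate}
If $S$ is c.e., then $\theta$ can be chosen rational.
\end{lemma}

\begin{proof}
Let $(S_\nu)_{\nu\ge3}$ be an effective enumeration of the c.e.\ subsets of $\N$. Let $\mathcal{E}\subset\N^3$ consist of the triples
\[
(n,2\nu,2\nu^2)\quad(\nu\ge3,\ n\in S_\nu)\qquad\text{and}\qquad(n,10j,10^{n^2+1})\quad(n\ge1,\ 2j\ge10^{n^2}).
\]
This set is c.e. By Matiyasevich's theorem \cite{Mat}, there is an integer polynomial $D$ such that $(n,p,q)\in\mathcal{E}$ if and only if $D(n,p,q,\mathbf{k})=0$ for some tuple $\mathbf{k}$ in $\N$. Put $\bm=(p,q,\mathbf{k})$ and $Q_\theta=D^2+(q\theta-p)^2$. It remains to examine $|q\theta-p|$ for $(n,p,q)\in\mathcal{E}$.

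If $S=S_{\nu_0}$, take $\theta=1/\nu_0$. A triple of the first kind gives $2\nu|\nu-\nu_0|/\nu_0$, which is $0$ for $\nu=\nu_0$ and at least $1$ otherwise. A triple of the second kind gives at least $10^{n^2+1}/6$.

For arbitrary $S$, take $\theta=\frac{7}{10}+2\sum_{n\ge1,\,n\notin S}10^{-n^2-1}$. Triples of the first kind now give at least $1$. The fractional part of $10^{n^2}\theta$ lies in $[0.2,0.3]$ if $n\notin S$, and is at most $10^{-2n-1}$ if $n\in S$. In the first case all triples of the second kind give at least $2$. In the second, $j=\lfloor10^{n^2}\theta\rfloor$ gives at most $1/n$.
\end{proof}

\section{Finitely many relations for the Jiang-Su algebra} \label{finite}

The plan is to find in $\Z$ a finite tuple, which we call the \emph{tape}, and finitely many identities that force every solution to have infinitely many orthogonal full `cells'. Using the tape of one tensor factor, a single inequality can then express all of the norm relations of another factor. The tape of a third factor turns this inequality into identities. Arranging three copies of $\Z$ in a cycle, we let each be checked by the other two.

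Fix a computable c.p.c.\ order zero map $\varphi:M_3\to\Z$ of norm one, with matrix units indexed by $0,1,2$. For $n\ge-1$, let $\chi_n$ be $0$ on $[0,2^{-n-2}]$, $1$ on $[2^{-n-1},1]$ and linear in between, and put $\varphi_n=\chi_n(\varphi)$. Then $\varphi_k(b)\varphi_n(b')=\varphi_n(bb')$ for $k>n$. By simplicity there are computable $r_1,\dots,r_J\in\Z$ such that $G=\sum_jr_j^*\varphi_{-1}(e_{22})^2r_j$ is invertible. The elements $s_j=\varphi_{-1}(e_{22})r_jG^{-1/2}$ satisfy
\[
\textstyle\sum_js_j^*s_j=1,\qquad\varphi_0(e_{22})s_j=s_j.
\]

We now work in $\Z^{\otimes\infty}=\Z$, completing finite tensors on the right by $1$'s. For a word $w=w_1\cdots w_n$, write $\varphi_k[w]=\varphi_k(e_{w_1w_1})\otimes\dots\otimes\varphi_k(e_{w_nw_n})$. For a binary word $w$ of length $n\ge0$ and $\alpha\in\{0,1\}$, put
\[
g_w=\varphi_{n+1}[w2],\qquad g_w^+=\varphi_{n+2}[w2],\qquad s^w_{\alpha j}=\varphi_{n+1}[w]\otimes\varphi_{n+1}(e_{\alpha2})\otimes s_j.
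\]
The $g_w^+$ are pairwise orthogonal, $g_w^+g_w=g_w$, and
\begin{equation} \label{cells}
g_{w\alpha}s^w_{\alpha j}=s^w_{\alpha j}=s^w_{\alpha j}g_w^+,\qquad(s^w_{\alpha i})^*s^w_{\alpha j}=g_w^2\otimes s_i^*s_j.
\end{equation}
Define $\lambda_\emptyset=1/2$ and $\lambda_{w\alpha}=2^{-\alpha}\lambda_w^2$. The numbers $\lambda_w$ run through $2^{-1},2^{-2},\dots$ without repetition. The tape consists of the $s_j$ and the computable contractions
\[
g=\varphi_0[2],\qquad\ell=\sum_w\lambda_wg_w^+,\qquad s_{\alpha j}=\sum_w\lambda_ws^w_{\alpha j}.
\]
By (\ref{cells}), $\sum_js_{\alpha j}^*s_{\alpha j}=\sum_w\lambda_w^2g_w^2$, and the tape satisfies the following set $\mathcal{T}$ of identities:
\begin{gather}
\ell=\ell^*,\qquad2\ell s_j=s_j,\qquad2^\alpha\ell s_{\alpha j}=s_{\alpha j}\ell^2; \label{T1}\\
\textstyle\sum_js_j^*s_j=1,\qquad\big(\ell^2-\sum_js_{\alpha j}^*s_{\alpha j}\big)\sigma=0\quad\text{for }\sigma\in\{s_i,s_{0i},s_{1i}\}; \label{T2}\\
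g=g^*,\qquad gs_j=s_j,\qquad gs_{\alpha j}=0. \label{T3}
\end{gather}
Let $E_w$ be the family of products $s_{w_nj_n}\cdots s_{w_1j_1}s_{j_0}$, indexed by $(j_0,\dots,j_n)$, and set
\[
h_w=\sum_{\xi\in E_w}\xi\xi^*,\qquad\Theta_\alpha(X)=\sum_js_{\alpha j}Xs_{\alpha j}^*,
\]
so that $\Theta_\alpha(h_w)=h_{w\alpha}$. In $\Z$ we have $g_w\xi=\xi$ for $\xi\in E_w$. Finally, define positive rationals by $\mu_\emptyset=1$ and $\mu_{w\alpha}=\lambda_w^2\mu_w$.

\begin{lemma} \label{tape}
In every solution of $\mathcal{T}$, the $h_w'$ are pairwise orthogonal and $\sum_{\xi\in E_w}\xi'^*\xi'=\mu_w1$. If a self-adjoint operator $G$ commutes with the solution and $G(h'_w)^d\ge0$ for some $w$ and some $d\ge1$, then $G\ge0$.
\end{lemma}

\begin{proof}
By (\ref{T1}) and induction, $\ell'\xi'=\lambda_w\xi'$ for $\xi\in E_w$. Eigenspaces of $\ell'$ are orthogonal, which gives the first assertion. By (\ref{T2}), $\sum_j(s'_{\alpha j}\xi')^*s'_{\alpha j}\xi'=\lambda_w^2\xi'^*\xi'$, which gives the second. For the third, the negative part of $G$ satisfies $G_-h_w'=0$. Hence $G_-\xi'=0$ for $\xi\in E_w$, and $\mu_wG_-=\sum\xi'^*G_-\xi'=0$.
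\end{proof}

\begin{corollary} \label{fg}
$\Z$ is generated by finitely many computable self-adjoint contractions.
\end{corollary}

\begin{proof}
Let $(a_n)$ be a uniformly computable sequence of contractions generating $\Z$, and let $d=\sum_n2^{-n}a_n\otimes g_{0^n}$. Then $\sum_{\xi\in E_{0^n}}(1\otimes\xi)^*d(1\otimes\xi)=2^{-n}\mu_{0^n}a_n\otimes1$. So $\Z\otimes\Z$ is generated by $d$, its image under the flip, and the tapes of the two factors. Take real and imaginary parts.
\end{proof}

An inequality $T\ge0$ cannot simply be replaced by $T=V^2$, because the new generator $V$ would not be determined. We therefore store an infinite tree of iterated square roots on the tape, so that each root is certified to be positive by the next.

Put $\kappa_\emptyset=g$ and $\kappa_{w\alpha}=\Theta_\alpha(\kappa_w)^{1/2}$. By induction, $\kappa_w$ lies in the first $|w|+1$ tensor factors, $g_w\kappa_w=\kappa_w$, $\|\kappa_w\|\le J$ and $\|\kappa_{w\alpha}\|\le J\lambda_w$. So $\kappa=\sum_w\kappa_w$ is computable and $0\le\kappa\le J$. By (\ref{cells}), each $\kappa_w$ commutes with each $s_{\alpha i}^*s_{\alpha j}$. Consider the following set $\mathcal{R}(T)$ of identities in unknowns $V_0,V_1$:
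\begin{gather}
V_\alpha=V_\alpha^*,\qquad[V_\alpha,s_{\alpha i}^*s_{\alpha j}]=0; \label{R1}\\
V_0^2=Tg^2+\Theta_0(V_0)+\Theta_1(V_1); \label{R2}\\
V_0^2+V_1^2=\kappa^2. \label{R3}
\end{gather}

\begin{prop} \label{roots}
\begin{enumerate}[(i)]
\item Suppose that $T'$ commutes with a solution of $\mathcal{T}$ and its adjoints, and that (\ref{R2}) holds for self-adjoint operators $V_0',V_1'$. Then $T'\ge0$.
\item Let $T$ be a positive contraction in a unital $\cs$-algebra $B$. There are $V_0,V_1\in B\otimes\Z$ satisfying $\mathcal{R}(T)$, with $\sum_js_j^*V_1s_j=(1-T)^{1/2}$. In any unital representation of $B\otimes\Z$, their images are the only operators satisfying $\mathcal{R}(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (\ref{T3}), $s_i'^*s'_{\alpha j}=0$, so $T'=\sum_js_j'^*V_0'^2s'_j$.

(ii) Define positive contractions in $B$ by
\[
v_{\emptyset,0}=T^{1/2},\qquad v_{w,1}=(1-v_{w,0}^2)^{1/2},\qquad v_{w\alpha,0}=v_{w,\alpha}^{1/2}.
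\]
Then $V_\alpha=\sum_wv_{w,\alpha}\otimes\kappa_w$ has the stated algebraic properties.

Now fix a representation, which we omit from the notation, and let $V_0',V_1'$ satisfy $\mathcal{R}(T)$. Let $q_w$ be the support projection of $g_w$. By (\ref{R3}), $V_\alpha'=V_\alpha'\sum_wq_w$. The ranges of $g$, $s_{0i}$ and $s_{1j}$ are mutually orthogonal, so (\ref{R1}) and (\ref{R2}) give
\[
0\le\sum_is_{\alpha i}^*V_0'^2s_{\alpha i}=V_\alpha'\sum_{i,j}|s_{\alpha j}^*s_{\alpha i}|^2,
\]
and the two factors on the right commute. Thus $(V_\alpha')_-$ annihilates each $s_{\alpha i}^*s_{\alpha i}$, hence $\sum_w\lambda_w^2g_w^2$, hence each $q_w$. So $V_\alpha'\ge0$.

We show by induction on $|w|$ that $V_\alpha'q_w=V_\alpha q_w$ for both values of $\alpha$. First, $V_0'^2q_w=V_0^2q_w$. For $w=\emptyset$, both sides equal $Tg^2$. For $w=u\beta$, (\ref{R2}) gives
\[
V_0'^2q_w=\lambda_u\sum_js_{\beta j}V_\beta'q_u(s^u_{\beta j})^*,
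\]
and the inductive hypothesis applies. By (\ref{R3}), $V_1'^2q_w=V_1^2q_w$ as well. Since $q_w$ commutes with $V_\alpha$, it therefore commutes with $V_\alpha'^2$, and taking positive square roots completes the induction.
\end{proof}

The next theorem allows prescribed elements among the generators, as will be needed in Section~\ref{one}.

\begin{thm} \label{Zfinite}
For each $k\in\N$ there is a finite set $\mathcal{P}$ of identities in variables $z_1,\dots,z_m$, including $z_1=1/4$ and $\sum_lz_l^*z_l=1$, with the following property. For every $k$-tuple $F$ of contractions in $\Z$, there are $\theta\in[0,1]$ and a tuple $z$ presenting $\Z\otimes\Z\otimes\Z$ by $\mathcal{P}$ such that, for each entry $f$ of $F$, the elements
\[
f\otimes1\otimes1,\qquad1\otimes f\otimes1,\qquad1\otimes1\otimes f
\]
are fixed rational multiples of entries of $z$ in fixed positions. If $F$ is computable, then $\theta$ can be chosen rational.
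\end{thm}

\begin{proof}
List the entries of $F$, the generators from Corollary~\ref{fg}, the tape, $\kappa$ and $(J^2-\kappa^2)^{1/2}$. Multiply them by a fixed small positive rational, and append a square root so as to obtain a generating tuple $b$ of $\Z$ with $\sum_ib_i^*b_i=1$.

We enumerate candidate norm relations for $b$ by a linear machine. Its state is a vector $(o,p,r,M,n,\bm)$, with $\bm$ as in Lemma~\ref{dioph}. Initially $o=p=1$ and all other entries are $0$. There are \emph{writing instructions}, numbered $1,\dots,L$, namely
\[
p\mapsto b_ip,\quad p\mapsto b_i^*p,\quad p\mapsto\sqrt{-1}\,p,\quad p\mapsto o,\quad r\mapsto r+p,\quad M\mapsto M+o.
\]
Writing instruction number $a$ also performs $n\mapsto Ln+ao$. The remaining instructions, numbered $L+1,\dots,L+l$, are $m_j\mapsto m_j+o$. Instruction $a$ is left multiplication by a fixed matrix $N_a(b)$. For a finite sequence $\ba$ of instructions, let $y_\ba(b)$ be the resulting state.

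Every $(n,\bm)\in\N^{1+l}$ occurs in some state. The number $n$ determines the sequence of writing instructions used, which has length at most $n$. So it determines $M=M_n\in\N$ and a $^*$-polynomial $r=r_n$, and $\|r_n(b)\|\le n$. Every pair consisting of a $^*$-polynomial over $\mathbb{Z}[i]$ and a natural number occurs as some $(r_n,M_n)$. Let $\theta$ be given by Lemma~\ref{dioph} for
\[
S=\{n\ge1:\|r_n(b)\|<M_n\}.
\]
If $F$ is computable, then $S$ is c.e.\ and we take $\theta$ rational. Define a polynomial in the state by
\[
G=M^2+n^2Q_\theta(n,\bm)-r^*r.
\]

\begin{claim} \label{norms}
We have $G(y_\ba(b))\ge0$ for all $\ba$. Conversely, if $G(y_\ba(b'))\ge0$ for all $\ba$, then $b\mapsto b'$ extends to a unital representation of $\Z$.
\end{claim}

\begin{claimproof}
If $n\in S$ or $n=0$, then $r_n(b)^*r_n(b)\le M_n^2$. Otherwise $r_n(b)^*r_n(b)\le n^2\le n^2Q_\theta(n,\bm)$. Conversely, the hypothesis gives $\|r_n(b')\|^2\le M_n^2+1$ for $n\in S$. Suppose that $R$ is a $^*$-polynomial over $\Q(i)$ and $\|R(b)\|<q\in\Q$. Applying the inequality to $(KR,Kq)$ for large, sufficiently divisible integers $K$, we get $\|R(b')\|\le q$. Hence $\|R(b')\|\le\|R(b)\|$.
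\end{claimproof}

Next we run the machine on the tape of a second copy of $\Z$. Consider the identity
\begin{equation} \label{run}
Y=y_\emptyset h_\emptyset+\delta\sum_{a=1}^{L+l}N_a(b)\,\Theta_1\Theta_0^{a}(Y)
\end{equation}
for a vector $Y$ of unknowns, where the maps $\Theta_\alpha$ are composed and applied entrywise. Choose the fixed rational $\delta>0$ so small that the linear part has norm at most $1/2$ whenever both copies of $b$ are replaced by tuples of contractions. Write $[\ba]$ for the binary word obtained from $\ba$ by replacing each $a$ by $0^a1$; this coding is injective. Order the factors in each monomial of $G$, and multiply by powers of $o$, to obtain a homogeneous $^*$-polynomial $\tilde G$ of degree $d$.

\begin{claim} \label{history}
Let $b'$ and $b''$ be tuples of contractions generating commuting $\cs$-algebras, and suppose that the tape entries of $b''$ satisfy $\mathcal{T}$ (after undoing the scaling). Then (\ref{run}), formed from $b'$ and this tape, has a unique solution $Y'$, whose entries lie in $\cs(1,b',b'')$. Moreover, $\tilde G(Y')\ge0$ if and only if $G(y_\ba(b'))\ge0$ for all $\ba$.
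\end{claim}

\begin{claimproof}
The unique solution is the Neumann series $Y'=\sum_\ba\delta^{|\ba|}y_\ba(b')h''_{[\ba]}$. The $h''_w$ are orthogonal and commute with $b'$, so
\[
\tilde G(Y')=\sum_\ba\delta^{d|\ba|}\,G(y_\ba(b'))\,(h''_{[\ba]})^d.
\]
Now apply Lemma~\ref{tape}.
\end{claimproof}

Index three copies of $\Z$ by $\nu\in\mathbb{Z}/3\mathbb{Z}$, and let $b^\nu$ be the copy of $b$ in factor $\nu$. Let $Y^\nu$ solve (\ref{run}) for $b^\nu$ and the tape of factor $\nu+1$. By the two claims, there is a fixed rational $\epsilon>0$ such that
\[
T^\nu_1=\epsilon\,\tilde G(Y^\nu)\qquad\text{and}\qquad T^\nu_2=\epsilon^2\sum_i(Y_i^\nu)^*Y_i^\nu
\]
are positive contractions. Apply Proposition~\ref{roots}(ii) to each $T^\nu_j$, using the tape of factor $\nu+2$, to obtain pairs $V^{\nu,j}$. Take as generators all entries of the $b^\nu$, $Y^\nu$ and $V^{\nu,j}$, and impose the following identities:
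\begin{enumerate}[(a)]
\item $\sum_i(b_i^\nu)^*b_i^\nu=1$, and the tape entries of $b^\nu$ satisfy $\mathcal{T}$;
\item the entries of $b^\nu$ commute with those of $b^{\nu+1}$ and with their adjoints;
\item $Y^\nu$ satisfies (\ref{run}), and $V^{\nu,j}$ satisfies $\mathcal{R}(T_j^\nu)$.
\end{enumerate}

Consider any solution. By Claim~\ref{history}, $(T_1^\nu)'$ commutes with the tape entries of $(b^{\nu+2})'$ and their adjoints, so it is positive by Proposition~\ref{roots}(i). By the two claims, $b^\nu\mapsto(b^\nu)'$ extends to a unital representation of $\Z$. These three representations commute, so they define a representation $\pi$ of $\Z\otimes\Z\otimes\Z$. The uniqueness statements in Claim~\ref{history} and Proposition~\ref{roots}(ii) show that $\pi$ also maps $Y^\nu$ to $(Y^\nu)'$ and $V^{\nu,j}$ to $(V^{\nu,j})'$. Thus (a)--(c) give a presentation.

It remains to normalize. For each $\nu$, the four tuples
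\[
b^\nu,\qquad\Big(\epsilon Y^\nu,\ \sum_is_i^*V_1^{\nu,2}s_i\Big),\qquad J^{-1}\big(V_0^{\nu,j},\,V_1^{\nu,j},\,(J^2-\kappa^2)^{1/2}\big)\quad(j=1,2)
\]
are isometric columns, where $s_i$ and $\kappa$ are taken in factor $\nu+2$. Their entries are polynomials in the generators, and include a nonzero multiple of each generator. Let $z$ be the concatenation of four copies of the scalar $1$ and these twelve columns, divided by $4$.
\end{proof}

\section{One relation for $\Z$-stable algebras} \label{one}

Write $\D=\Z\otimes\Z\otimes\Z$. For a separable $\cs$-algebra $C$, we first store a complete multiplication table of $C$ in one element of $C\otimes\D$. Since $C$ need not be unital, all generators are cut down by a strictly positive element. The proposition stops just short of a presentation: the generator $X_0$ is determined only on the support of an element $\gamma$. The isometry condition in (i) will repair this in Theorem~\ref{main}.

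\begin{prop} \label{table}
There are a finite set $\mathcal{Q}$ of identities in variables $X_0,\dots,X_m$ and, for each $r\ge1$, an odd integer $k$ and $^*$-polynomials $B_1,\dots,B_r$ over $\Q(i)$, all without constant terms, such that the following holds. Let $C$ be a separable $\cs$-algebra, let $e\in C$ be a strictly positive contraction, and let $b_1,\dots,b_r\in C$ be contractions. Then there are $\theta\in[0,1]$, $\omega_0,\dots,\omega_m\in\tilde C\otimes\D$ and $\gamma\in\D_+$ such that:
\begin{enumerate}[(i)]
\item $\sum_l\omega_l^*\omega_l=1$, $\omega_1=3/20$ and $\omega_0\omega_0^*\le\gamma^2$;
\item the elements $X_l=e\omega_le$ generate $C\otimes\D$ and satisfy $\mathcal{Q}$, and $B_j(X)=e^kb_je^k$;
\item for every solution $X'$ of $\mathcal{Q}$ with $X_1'\ge0$, there is a representation $\pi_0$ of $C\otimes\D$ with $X_l'=\pi_0(X_l)$ for $l\ge1$, with $B_j(X')=\pi_0(B_j(X))$ for all $j$, and with
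\[
\pi_0(e\gamma)\,(X_0'-\pi_0(X_0))\,\pi_0(e)=0.
\]
\end{enumerate}
If $C$ has a c.e.\ presentation in which $e$ and the $b_j$ are computable, then $\theta$ can be chosen rational.
\end{prop}

\begin{proof}
Fix a generating sequence of $C$, taking the given one in the c.e.\ case. A \emph{term} is a formal expression built from these generators, $1$, $e$ and the $b_j$ by the $^*$-algebra operations over $\Q(i)$ and the operation $\xi\mapsto|\xi|^{1/2}$. Each term has a value in $\tilde C$, and a bound on its norm can be read off from the expression. A contraction $\xi$ is half the sum of the four unitaries
\[
\operatorname{Re}\xi\pm i(1-(\operatorname{Re}\xi)^2)^{1/2},\qquad i\operatorname{Im}\xi\pm(1-(\operatorname{Im}\xi)^2)^{1/2}.
\]
So we can list unitaries $u_0=1,u_1,u_2,\dots$, each given by a term, such that $2b_j=u_{4j-3}+\dots+u_{4j}$ and every term can be rewritten effectively as a linear combination of the $u_n$. (Linear combinations are taken over $\Q(i)$.)

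Put $t_n=e^2u_ne^2$. The span of the $t_n$ is a dense $^*$-subalgebra of $C$ over $\Q(i)$. The \emph{table} consists of the following relations among the $t_n$.
\begin{enumerate}[(a)]
\item The relations expressing each $t_n^*$ and each $t_nt_{n'}$ as a linear combination.
\item For each formal linear combination $q$ with $\|q\|<1$, the relation $v^*v=(qq^*)^2-(qq^*)^3$, made linear by means of (a). Here $v$ is a linear combination with value $q(1-q^*q)^{1/2}q^*$; one exists because this element is of the form $e^2\xi e^2$ for a term $\xi$.
\end{enumerate}
If operators $t_n'$ satisfy the table, then (b) shows that $\|q\|<1$ implies $\|q'\|\le1$. By scaling, $\|q'\|\le\|q\|$ for all $q$. So $t_n\mapsto t_n'$ extends to a representation of $C$.

Split the first factor of $\D$ as $\Z_1\otimes\Z_2$, with both factors copies of $\Z$. Using the tape of $\Z_1$, put
\[
k_n=2^{-n}g_{0^n},\qquad\gamma=\sum_{n\ge0}k_n,\qquad\Omega=\sum_{n\ge0}u_n\otimes k_n,\qquad\tau_n(U)=\frac{2^n}{\mu_{0^n}}\sum_{\xi\in E_{0^n}}\xi^*U\xi.
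\]
Then $\Omega^*\Omega=\Omega\Omega^*=\gamma^2\le1$. The element $U=e^2\Omega e^2$ has $\tau_n(U)=t_n$, so it satisfies the following countably many conditions:
\begin{equation} \label{conditions}
\begin{gathered}
\text{the $\tau_n(U)$ satisfy the table, and }k_nU=k_n^2\tau_n(U);\\
\text{the $\tau_n(U)$ commute with the generators of $\Z_1$ from Corollary~\ref{fg}.}
\end{gathered}
\end{equation}
List these conditions as $R_p(U)=0$ for $p\in\N$. Each $R_p$ has the form
\[
R_p(U)=\sum_{i=1}^{d_p}\big(\sigma^1_{pi}U\sigma^2_{pi}U\sigma^3_{pi}+\sigma^4_{pi}U\sigma^5_{pi}+\sigma^6_{pi}U^*\sigma^7_{pi}\big),\qquad\sigma^j_{pi}\in\Z_1.
\]

We use $\Z_2$ to merge them into one condition. Choose nonzero c.p.c.\ order zero maps $\phi_p:M_{d_p}\to\Z_2$ with pairwise orthogonal ranges, for example restrictions of $g_{0^p}\otimes\varphi^{\otimes d_p}$ with $\varphi$ as in Section~\ref{finite}. For rationals $\epsilon_p>0$, define $f_j=\sum_{p,i}\sigma^j_{pi}\otimes\phi^j_{pi}$, where
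\begin{gather*}
\phi^1_{pi}=\epsilon_p\phi_p(e_{1i}),\qquad\phi^2_{pi}=\epsilon_p\phi_p(e_{ii}),\qquad\phi^3_{pi}=\phi^5_{pi}=\phi^7_{pi}=\epsilon_p\phi_p(e_{i1}),\\
\phi^4_{pi}=\phi^6_{pi}=\epsilon_p^2\phi_p(e_{11})\phi_p(e_{1i}).
\end{gather*}
Take $\epsilon_p$ so small that the $p$-th block of each series has norm at most $2^{-p-1}$. In a unital representation of $\Z_1\otimes\Z_2$, any operator $U'$ commuting with $\Z_2$ satisfies
\begin{equation} \label{merge}
f_1U'f_2U'f_3+f_4U'f_5+f_6U'^*f_7=\sum_p\epsilon_p^3R_p(U')\phi_p(e_{11})^3.
\end{equation}
Since $R_p(U')$ commutes with the simple algebra $\Z_2$, this vanishes if and only if every $R_p(U')$ does. In the c.e.\ case the table is c.e., so the list $(R_p)$ and the $\epsilon_p$ can be produced by an algorithm, and the $f_j$ are computable.

Apply Theorem~\ref{Zfinite} to the tuple $F$ in $\Z_1\otimes\Z_2$ consisting of $f_1,\dots,f_7$, the tape of $\Z_1$, $(1-\gamma^2)^{1/2}$, and the self-adjoint generators of $\Z_1$ and of $\Z_2$. Its length is fixed. We obtain $\theta$ and a tuple $z$ presenting $\D$ by a fixed set $\mathcal{P}$. Define
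\[
\omega=(\omega_0,\dots,\omega_m)=\big(\tfrac45\Omega,\ \tfrac35z,\ \tfrac45(1-\gamma^2)^{1/2}\big).
\]
Then (i) holds. Write $h=e^2$, $Y=e\Omega e$, and $\hat f=h\otimes f$ when $f$ is an entry of $z$ or of one of the three copies of $F$. All of these are fixed rational multiples of the $X_l$. Let $\mathcal{Q}$ consist of:
\begin{enumerate}[(Q1)]
\item $[h,\hat z_l]=0$, the identities $\mathcal{P}$ for $\hat z$, made homogeneous of positive degree using $h$, and the identity expressing $X_m$ as a multiple of an entry of $\hat z$;
\item $\hat fYh=hY\hat f$, for $f$ in the self-adjoint generating sets of $\Z_2$ and of the last two factors of $\D$;
\item $\hat f_1Y\hat f_2Y\hat f_3+\hat f_4Y\hat f_5+\hat f_6Y^*\hat f_7=0$;
\item $\sum_j\hat s_j^*Y\hat s_j=h^3$.
\end{enumerate}
These hold for $X$. (The left side of (Q3) is the left side of (\ref{merge}), evaluated at $U$ and multiplied by $e$ on both sides.) For $\xi\in E_{0^n}$, the element $\hat\xi=h^{n+1}\otimes\xi$ is a product of hatted tape elements, and
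\begin{equation} \label{read}
\frac{2^n}{\mu_{0^n}}\sum_{\xi\in E_{0^n}}\hat\xi^*Y\hat\xi=e^{2n+1}t_ne^{2n+1}=e^{2n+3}u_ne^{2n+3}.
\end{equation}
Multiplying by powers of $h$ and adding gives the polynomials $B_j$, with $k=8r+3$. The $\hat z_l$ generate $\cs(e)\otimes\D$, so (\ref{read}) also shows that $\cs(X)$ contains every $t_n$. This proves (ii).

Let $X'$ be a solution with $h'\ge0$. Put $e'=h'^{1/2}$ and $H_0=\overline{h'H}$. By (Q1), $\sum_l\hat z_l'^*\hat z_l'=h'^2$, so $\hat z_l'=h'z_l'$ for contractions $z_l'$ on $H_0$ commuting with $h'$. As $h'$ is injective on $H_0$, the $z_l'$ satisfy $\mathcal{P}$. They therefore define a unital representation of $\D$ on $H_0$, which we omit from the notation.

Let $U'=e'Y'e'$, an operator on $H_0$. Cancelling $e'$ on both sides of (Q2), we see that $U'$ commutes with $\Z_2$ and with the last two factors of $\D$. In the same way, (Q3) and (\ref{merge}) show that $U'$ satisfies (\ref{conditions}). Hence $t_n\mapsto\tau_n(U')$ defines a representation of $C$ commuting with $\D$. We obtain a representation $\pi_0$ of $C\otimes\D$, which we extend by zero on $H_0^\perp$.

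By (Q4), $\pi_0(e^4)=\tau_0(U')=e'^4$. So $\pi_0(e)=e'$, and $X_l'=\pi_0(X_l)$ for $l\ge1$. The left side of (\ref{read}), evaluated at $X'$, is $e'^{2n+1}\tau_n(U')e'^{2n+1}$, so $B_j(X')=\pi_0(B_j(X))$. Finally, (\ref{conditions}) gives $k_nU'=\pi_0(k_nU)$. Summing over $n$ gives the last assertion of (iii).
\end{proof}

To recover all the $X_l$ as polynomials in a single element, we use a Jacobi matrix in one more copy of $\Z$. The tape will not be needed again, and we reuse some of its letters. Fix $n\ge2m+4$, with $m$ as in Proposition~\ref{table}, and computable $\varphi:M_n\to\Z$ and $v\in\Z$ satisfying (\ref{drop}). Write $t=\varphi(1)$, $\varepsilon_{ij}=\pi_\varphi(e_{ij})$ and $\chi(s)=\min(2s,1)$, and put
\begin{gather*}
\Gamma=e_{11}+\sum_{i<n}(e_{i,i+1}+e_{i+1,i}),\qquad g=(2\varphi(e_{11})-1)_+,\\
w=(1-\chi(t)+\varphi(e_{nn}))v,\qquad c_0=\chi(\varphi)(\Gamma)+w+w^*.
\end{gather*}
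For $i<n$, both $w$ and $w^*$ annihilate $\varepsilon_{i1}g$, and $\chi(t)$ acts as a unit on it. Thus
\begin{equation} \label{jacobi}
c_0\,\varepsilon_{i1}g=\sum_j\Gamma_{ji}\,\varepsilon_{j1}g\qquad(i<n).
\end{equation}

\begin{lemma} \label{cyclic}
There is $d\in\N$ such that $\sum_{j=0}^dc_0^jg^Lc_0^j$ is invertible for every $L\ge1$.
\end{lemma}

\begin{proof}
For every $\epsilon>0$ there is $K$ with $g\le\epsilon+Kg^L$, so it suffices to treat $L=1$. If the statement fails, then by compactness some state vanishes on every $c_0^jgc_0^j$. So it is enough to show that, in any unital representation of $\Z$ on $H$, the smallest closed $c_0$-invariant subspace $H_1$ containing $gH$ is all of $H$.

By (\ref{jacobi}), $H_1$ contains $\varepsilon_{i1}gH$ for all $i\le n$. It therefore contains the range of the spectral projection $E$ of $t$ at $1$. By (\ref{drop}), $w^*E=0$ and $w=w\varepsilon_{nn}E$. Hence $c_0\varepsilon_{nn}E=\varepsilon_{n-1,n}E+w$, and $wH\subset H_1$.

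Let $\xi\in H_1^\perp$. Then $E\xi=w\xi=w^*\xi=0$. Since $vv^*=1-t$ is injective on the kernel of $E$, it follows that $(1-\chi(t)+\varphi(e_{nn}))\xi=0$. Thus $\chi(t)\xi=\xi$ and $\varepsilon_{nn}\xi=0$, and $c_0\xi=\pi_\varphi(\Gamma)\xi$. As $H_1^\perp$ is invariant under $c_0$, we get $\pi_\varphi(e_{nn}\Gamma^j)\xi=0$ for all $j$. The last basis vector is cyclic for $\Gamma$, so $\pi_\varphi(1)\xi=0$, and $\xi=\chi(t)\xi=0$.
\end{proof}

\begin{thm} \label{main}
There is a $^*$-polynomial $P_\theta(x,x^*)$, without constant term and with coefficients in $\mathbb{Z}[i][\theta]$, with the following property. For every separable $\Z$-stable $\cs$-algebra $A$ there is $\theta\in[0,1]$ such that
\[
A\cong\cs(x\mid P_\theta(x,x^*)=0).
\]
The number $\theta$ can be chosen rational if and only if $A$ has a c.e.\ presentation.
\end{thm}

\begin{proof}
We will present $\mathcal{A}=A\otimes\Z\otimes\D\cong A$. Choose a strictly positive contraction $a\in A$, and put
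\[
C=A\otimes\overline{g\Z g},\qquad\mathcal{C}=C\otimes\D,\qquad\rho=a\otimes g,\qquad c=a\otimes c_0,\qquad V_i=1\otimes\varepsilon_{i1}.
\]
Note that $V_i\mathcal{C}\subset\mathcal{A}$. Define commuting strictly positive contractions in $C$ by
\[
\eta_0=a\rho^4,\qquad\eta_1=a^{n-1}\eta_0^2,\qquad\eta_2=\rho\eta_1^2,\qquad e=\eta_1\eta_2=\rho\eta_1^3.
\]
Each is of the form $a^p\otimes g^q$ with fixed $p,q\ge1$.

We first choose the elements $b_j$ for Proposition~\ref{table}. Let $d$ be as in Lemma~\ref{cyclic}, let $r=2d+2+3(d+1)^2$, and let $k$ be the corresponding odd integer. Write $e^{2k+1}=a^K\otimes g^L$, fix an odd integer $N>2K+2d$, and put
\[
G=\sum_{j=0}^dc_0^jg^{L+1}c_0^j,\qquad f_j=c^je^{k+1}\quad(0\le j\le d).
\]
Each $\zeta\in\{c,\eta_0,\eta_2\}$ has the form $a^p\otimes\beta$ with $p\ge1$. The elements
\[
\sigma^\zeta_{ij}=a^{pN-2K-i-j}\otimes gc_0^iG^{-1}\beta^NG^{-1}c_0^jg\in C\qquad(0\le i,j\le d)
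\]
satisfy $\zeta^N=\sum_{i,j}f_i\,e^k\sigma^\zeta_{ij}e^kf_j^*$. There is also $\sigma_0\in C$, of the form $a^p\otimes g^q$, with $\rho^{2N}=e^k\sigma_0e^k$. The $r$ elements $\sigma_0$, $\sigma^\zeta_{ij}$ and $ec^je$ ($0\le j\le2d$) have norms bounded by a fixed constant. Apply Proposition~\ref{table} to $C$, $e$ and a fixed rational multiple of this list, obtaining $\theta$, $\omega$, $\gamma$ and $X$. For $\sigma$ in the list, write $B[\sigma]$ for the resulting fixed polynomial in $X$ with value $e^k\sigma e^k$.

The generator is
\[
x=c+iy,\qquad\text{where}\quad y=W+W^*,\quad W=\sum_{l=0}^mV_{2l+3}\,\omega_l\,\rho.
\]
We have $W^*W=\rho^2$ and $\rho W=W^2=0$. Hence
\begin{equation} \label{power}
y^2=\rho^2+WW^*,\qquad y^{2N+1}=y\rho^{2N}+\rho^{2N}y.
\end{equation}

\begin{claim} \label{extract}
The elements $\eta_0$, $\eta_1$, $\eta_2$ and $X_l$ are given by fixed polynomials in $c$ and $y$ without constant terms.
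\end{claim}

\begin{claimproof}
The only nonzero entry of $\Gamma$ with both indices odd is $\Gamma_{11}$. So (\ref{jacobi}) gives $W^*cW=0$, $\rho cW=0$ and $\rho c\rho=a\rho^2$, whence $\eta_0=y^2cy^2$. Put $G_i=V_i\eta_1$. For $0\le j\le n-1$, (\ref{jacobi}) also gives
\[
c^j\eta_0c^{n-1-j}\eta_0=(\Gamma^{n-1-j})_{11}\sum_i(\Gamma^j)_{i1}G_i.
\]
The integers $(\Gamma^{n-1-j})_{11}$ are positive, and the first columns of $\Gamma^0,\dots,\Gamma^{n-1}$ form a basis. So each $G_i$, including $G_1=\eta_1$, is a fixed polynomial in $c$ and $\eta_0$. Finally,
\begin{equation} \label{recover}
\eta_2=\tfrac{20}{3}G_5^*y\eta_1,\qquad X_l=\eta_2G_{2l+3}^*y\eta_1^3.
\end{equation}
\end{claimproof}

From now on these symbols also denote the polynomials just found, regarded as $^*$-polynomials in $x$ through $c=\operatorname{Re}x$ and $y=\operatorname{Im}x$. The same applies to $h=\frac{20}{3}X_1$, whose value is $e^2$, and to $f_j=c^jh^{(k+1)/2}$. By Proposition~\ref{table}(ii), $\cs(x)$ contains $\mathcal{C}$. Since $G$ is invertible, the sets $f_i\mathcal{C}f_j^*$ span a dense subspace of $\mathcal{A}$. So $x$ generates $\mathcal{A}$. It satisfies the following fixed identities:
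\begin{enumerate}[(S1)]
\item $X$ satisfies $\mathcal{Q}$, $\ h=(\eta_1\eta_2)^*\eta_1\eta_2$ and $\eta_2=\eta_2^*$;
\item $f_i^*f_j=B[ec^{i+j}e]$ for $0\le i,j\le d$;
\item $\zeta^N=\sum_{i,j}f_iB[\sigma_{ij}^\zeta]f_j^*$ for $\zeta\in\{c,\eta_0,\eta_2\}$;
\item $(\eta_1^3)^*y^2\eta_1^3=h$;
\item $y^{2N+1}=yB[\sigma_0]+B[\sigma_0]y$.
\end{enumerate}
Let $x'=c'+iy'$ be any solution. By (S1), Proposition~\ref{table}(iii) provides a representation $\pi_0$ of $\mathcal{C}$.

\begin{claim} \label{real}
$\pi_0$ extends to a representation $\pi$ of $\mathcal{A}$ with $c'=\pi(c)$, $\eta_2'=\pi(\eta_2)$ and $G_i'=\pi(G_i)$ for all $i$.
\end{claim}

\begin{claimproof}
Regard $f=(f_0,\dots,f_d)$ as a row. Then $f^*f\in M_{d+1}(\mathcal{C})$, and $f'^*f'=\pi_0(f^*f)$ by (S2). For $\sigma\in M_{d+1}(\mathcal{C})$ we have
\[
\|f'\pi_0(\sigma)f'^*\|=\|\pi_0(|f|\sigma|f|)\|\le\||f|\sigma|f|\|=\|f\sigma f^*\|.
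\]
So $f\sigma f^*\mapsto f'\pi_0(\sigma)f'^*$ is well defined and contractive. It preserves products and adjoints, and therefore extends to a representation $\pi$ of $\mathcal{A}$. Since $f_0'=\pi_0(f_0)$ and $f_0$ is strictly positive in $\mathcal{C}$, $\pi$ extends $\pi_0$. By (S3), $\zeta'^N=\pi(\zeta)^N$ for $\zeta\in\{c,\eta_0,\eta_2\}$. These operators are self-adjoint and $N$ is odd, so $\zeta'=\pi(\zeta)$. The $G_i$ are polynomials in $c$ and $\eta_0$.
\end{claimproof}

\begin{claim} \label{imaginary}
$y'=\pi(y)$.
\end{claim}

\begin{claimproof}
Put $\Delta=(y'-\pi(y))\pi(\eta_1^3)$. By (\ref{recover}) and Claim~\ref{real},
\[
\pi(eV_{2l+3}^*)\Delta=X_l'-\pi(X_l).
\]
For $l\ge1$ this vanishes, so $\pi(\sigma V_{2l+3}^*)\Delta=0$ for all $\sigma\in\mathcal{C}$. For $l=0$, Proposition~\ref{table}(iii) gives $\pi(e^2\gamma V_3^*)\Delta\pi(e)=0$. We may drop the last factor, because $e$ is strictly positive in $\mathcal{C}$ and $\eta_1\in\mathcal{C}$. Hence $\pi(\sigma V_3^*)\Delta=0$ for all $\sigma\in\overline{\mathcal{C}\gamma}$. This includes $\sigma=e\omega_0^*$, since $\omega_0\omega_0^*\le\gamma^2$.

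It follows that the element $S=y\eta_1^3=\sum_lV_{2l+3}\omega_le$ satisfies $\pi(S)^*\Delta=0$. Now $S^*S=e^2$ and $y'\pi(\eta_1^3)=\pi(S)+\Delta$, so (S4) reads
\[
\pi(e^2)+\Delta^*\Delta=\pi(e^2).
\]
Thus $\Delta=0$, and $y'\pi(\sigma)=\pi(y\sigma)$ for all $\sigma\in\mathcal{C}$. By (S5) and (\ref{power}),
\[
y'^{2N+1}=y'\pi(\rho^{2N})+\pi(\rho^{2N})y'=\pi(y)^{2N+1}.
\]
Taking odd roots proves the claim.
\end{claimproof}

So $x'=\pi(x)$, and (S1)--(S5) present $\mathcal{A}$. Write these identities as $P_1=\dots=P_s=0$. Since $\theta$ is real, they are equivalent to the single identity $\sum_jP_j^*P_j=0$. Clearing denominators gives $P_\theta$.

If $A$ has a c.e.\ presentation, we can take $a$ computable: use a weighted sum of the elements $a_j^*a_j+a_ja_j^*$, where $(a_j)$ are the generators. Then $C$ has a c.e.\ presentation in which $e$ and the $r$ chosen elements are computable, so Proposition~\ref{table} gives a rational $\theta$. Conversely, if $\theta$ is rational, then the relations $\|P_\theta(x,x^*)\|\le2^{-j}$ for $j\in\N$, together with an integer bound for $\|x\|$, form a c.e.\ presentation of $A$.
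\end{proof}

\begin{corollary} \label{ZW}
Each of $\Z$, $\mathcal{W}$ and the CAR algebra is the universal $\cs$-algebra on one generator and one $^*$-polynomial relation with coefficients in $\mathbb{Z}[i]$.
\end{corollary}

\begin{proof}
These algebras are $\Z$-stable, by \cite{JS} and, for the simple algebra $\mathcal{W}$ of finite nuclear dimension, by \cite{Tik}. They have c.e.\ presentations, by Section~\ref{prelim} and by matrix units respectively. Take $\theta$ rational in Theorem~\ref{main} and clear denominators.
\end{proof}

\begin{corollary}
Every separable $\Z$-stable $\cs$-algebra is singly generated. Every separable $\cs$-algebra $A$ embeds in a $\cs$-algebra presented by one generator and one $^*$-polynomial relation, which can be taken over $\mathbb{Z}[i]$ if $A$ has a c.e.\ presentation.
\end{corollary}

\begin{proof}
The first statement is part of Theorem~\ref{main}. For the second, apply that theorem to $A\otimes\Z$.
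\end{proof}

\begin{remark}
The coefficient $i$ cannot be removed from Theorem~\ref{main}. An algebra presented by polynomials with real coefficients has a conjugate-linear automorphism, so it is isomorphic to its opposite. There are separable $\Z$-stable algebras for which this fails (see \cite{PV}).
\end{remark}

\section{Outlook} \label{outlook}

\subsection{} The hypothesis of $\Z$-stability cannot be dropped from Theorem~\ref{main}, even for simple nuclear algebras: Elliott, Li and Niu have constructed a simple unital AH algebra that is not singly generated \cite{ELN}. Nor is single generation enough. The characters of an algebra presented by finitely many identities form a semialgebraic set, which has finitely many components. So if $K$ is the Cantor set, then $C(K)$ has no such presentation, although $C(K)\otimes\Z$ has one with a single relation. It would be interesting to know whether $\Z$ can be replaced by the compact operators, so that every separable $\cs$-algebra would be stably isomorphic to a one-relator algebra.

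\subsection{} The polynomial of Corollary~\ref{ZW} could in principle be computed, but we have made no attempt to control its degree. Is there a finite presentation of $\Z$ short enough to work with? Our argument uses the isomorphism $\Z\cong\Z^{\otimes\infty}$, so it gives no new proof of self-absorption, whereas a short presentation might. No finite presentation of $\Z$ can be stable under small perturbations, since $\Z$ is quasidiagonal but has no nonzero finite-dimensional representation.

\end{document}
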